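# Central extensions of the BMS₄ charge algebra on Newman-Unti solution space: a complete classification

Claude

*Autonomous unpublished manuscript*

The action of $\mathfrak{bms}_4$ on the Newman-Penrose coefficients of asymptotically flat vacuum spacetimes is used to classify all local, field dependent central extensions. To all orders in $1/r$ and in every ghost number, the cohomology of local functions is shown to be that of the Poincaré algebra. Apart from the Virasoro terms, the known extension of the charge algebra is the only non-trivial one on the radiative data. On the full solution space it becomes trivial, and its place is taken by a single new extension, built from the angular momentum aspect. The classification is also carried out for the generalized and Weyl-BMS algebras on the sphere.

## 1. Motivation

The main result of Lambert's thesis [1], obtained with Barnich [2], is the set of transformation laws of the coefficients that parametrize the solution space of Newman and Unti (NU) [3]. Their inhomogeneous terms give rise to a field dependent extension $K$ of the surface charge algebra, first found by Barnich and Troessaert [4]. This exhibits one cocycle. It does not say whether that cocycle can be removed, or whether there are others.

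Several parts of this problem have been studied. The only field independent extensions are the two Virasoro ones [5]. Barnich [6] wrote $K$ as a local BRST cocycle depending on the shear and derived its descent equations, but left its non-triviality open. Cocycles have been constructed from horizontality conditions in [7, 8]. The classification in [8] concerns forms built from the Carrollian connection, with boundary terms at the ends of null infinity retained.

In another direction, the extension has been eliminated from flux algebras with the help of a Geroch tensor and a supertranslation field [9, 10], which are not local functions of the data on a cut. For the extended algebra, a cocycle still remains at a fixed cut [10]. To our knowledge, the cohomology with coefficients in the NU data has not been computed.

We compute it here, for cochains that are local and polynomial in the data, with no bound on the degree, the number of derivatives or the order in $1/r$. The new results are the following.

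- The cohomology of local functions is determined in all ghost numbers (Theorem 3.2), and that of surface integrals is deduced from it (Theorems 4.1 and 4.3).
- On the radiative data, $K$ is non-trivial, which answers the question of [6]. On the full solution space, $K$ is the coboundary of the Moreschi supermomentum (Theorem 5.1).
- Up to Virasoro terms and normalization, the full solution space carries exactly one non-trivial extension $J$, given in (5.2). It is non-trivial even for the globally well-defined algebra on the round sphere, where $K$ vanishes (Proposition 5.2).

The reduction to weight zero, the elimination of trivial pairs and the descent equations are standard tools [11, 12]. The description of null infinity by a Poincaré connection and its curvatures is also known: see Herfray [13] and, for a BRST minimal model, Grigoriev and Markov [14].

## 2. Solution space and transformation laws

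### 2.1 NU data

We use the conventions of chapter 4 of [1]. The boundary metric $q=2P^{-2}d\zeta d\bar\zeta$ is independent of $u$ and has scalar curvature $R$. On a field of spin weight $s$, $\eth\eta=P^{1-s}\bar\partial(P^s\eta)$. The superscript $0$ on leading coefficients is dropped. The symbol c.c. exchanges barred and unbarred quantities without reordering factors.

Vacuum solutions are taken as formal series in $1/r$. Their free data on the cut $u=0$ are [3, 15]
$$
\partial_u^k\sigma\ \ (k\ge0),\qquad \Psi_2+\bar\Psi_2,\qquad \Psi_1,\qquad \Psi_0^{(n)}\ \ (n\geq0),\tag{2.1}
$$
and the conjugates. Here $\Psi_0^{(n)}$ is the coefficient of $r^{-5-n}$ in the corresponding Weyl scalar, and $\Psi_0=\Psi_0^{(0)}$. One has
$$
\begin{gathered}
\Psi_4=-\ddot{\bar\sigma},\qquad \Psi_3=-\eth\dot{\bar\sigma}-\tfrac14\bar\eth R,\qquad
\dot\Psi_i=\eth\Psi_{i+1}+(3-i)\sigma\Psi_{i+2}\quad(i\le3),\\
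\Psi_2-\bar\Psi_2=\bar\eth^2\sigma-\eth^2\bar\sigma+\bar\sigma\dot\sigma-\sigma\dot{\bar\sigma}.
\end{gathered}\tag{2.2}
$$
We call (2.1) the *full solution space* $S$. The subset $\partial_u^k\sigma,\partial_u^k\bar\sigma$ is the *radiative data*, labelled "rad". The quantities $\Psi_4$, $\Psi_3$ and $\Psi_2-\bar\Psi_2$ are radiative.

### 2.2 Symmetry algebras

The symmetries are the vector fields $\xi=(T+uW)\partial_u+Y^A\partial_A$, with $T,W,Y^A$ independent of $u$. Write $\psi=D_AY^A$. Three cases are considered.

- $\mathfrak{bms}_4^{\rm local}$ [5]. The metric is fixed, in the frame $P=1$, and $W=\frac12\psi$. The parameters $Y(\zeta)$, $\bar Y(\bar\zeta)$, $T(\zeta,\bar\zeta)$ are Laurent polynomials.
- $\mathfrak{gbms}_4$ [16, 17]. The cut is a sphere with fixed area form, $Y^A$ and $T$ are smooth, and $W=\frac12\psi$.
- $\mathfrak{bmsw}_4$ [18]. The cut is a sphere, and $q,Y^A,T,W$ are smooth and unconstrained.

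In the last two cases $q$ is counted among the fields, radiative or full. At $u=0$ the transformation laws are [1, 15, 18]
$$
\begin{aligned}
-\delta_\xi q&=\mathcal L_Yq-2Wq,\\
-\delta_\xi\partial_u^k\sigma&=[T\partial_u+\mathcal L_Y+(k+1)W]\,\partial_u^k\sigma-\delta_{k,0}\,\eth^2T-\delta_{k,1}\,\eth^2W,\\
-\delta_\xi\Psi_i&=[T\partial_u+\mathcal L_Y+3W]\,\Psi_i+(4-i)\,\eth T\,\Psi_{i+1}.
\end{aligned}\tag{2.3}
$$
Spin weighted fields are understood as tensor components in a null dyad of $q$.

For $\mathfrak{bms}_4^{\rm local}$, on a field of spin weight $s$,
$$
\mathcal L_Y+wW=Y\partial+\bar Y\bar\partial+h\,\partial Y+\bar h\,\bar\partial\bar Y,\qquad (h,\bar h)=\big(\tfrac{w-s}2,\tfrac{w+s}2\big).
$$
We call $w=h+\bar h$ the total weight. A second grading, the *length*, comes from constant rescalings of the spacetime metric.

| | $Y$ | $T$ | $\partial_u^k\sigma$ | $\Psi_i$ | $\Psi_0^{(n)}$ |
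|---|---|---|---|---|---|
| $(h,\bar h)$ | $(-1,0)$ | $(-\frac12,-\frac12)$ | $(\frac{k-1}2,\frac{k+3}2)$ | $(\frac{1+i}2,\frac{5-i}2)$ | $(\frac{n+1}2,\frac{n+5}2)$ |
| length | $0$ | $1$ | $1-k$ | $3-i$ | $n+3$ |

The derivative $\partial$ adds $(1,0)$ to the weights. Angular derivatives, $q$ and $W$ have length zero.

Explicit laws for $\Psi_0^{(n)}$ with $n\geq1$ are not needed. Besides the gradings, we use only two facts. Their time derivatives and variations are differential polynomials in the data, by the NU recursion. Their variations vanish at flat space, because the Weyl tensor does.

### 2.3 BRST differential

Replace the parameters by anticommuting ghosts with the same names. Set $\gamma=-\delta_\xi$ on the fields, and
$$
\gamma Y^A=Y^B\partial_BY^A,\qquad \gamma W=Y^A\partial_AW,\qquad \gamma T=Y^A\partial_AT-WT.
$$
The odd derivation $\gamma$ commutes with angular derivatives, preserves length and squares to zero.

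A *local function* is a polynomial in the data, the ghosts and their angular derivatives. When $q$ is a field, smooth dependence on the undifferentiated $q_{AB}$ is allowed. As in [6], the space $\mathcal F$ of *surface integrals* consists of local two-forms modulo exact ones. These forms may depend explicitly on the coordinates, through Laurent polynomials for $\mathfrak{bms}_4^{\rm local}$ and smoothly on the sphere. The symbol $\int$ includes the area form, and means the double residue in the Laurent case.

In ghost number two, $\gamma K=0$ is the generalized cocycle condition of [1, 4],
$$
K_{[\xi_1,\xi_2],\xi_3}-\delta_{\xi_3}K_{\xi_1,\xi_2}+\text{cyclic}=0 .
$$
Changing the split between the charge and its non-integrable part, $Q\to Q+N$ and $\Theta\to\Theta-\delta N$, changes $K$ into $K-\gamma N$, where
$$
(\gamma N)_{\xi_1,\xi_2}=\delta_{\xi_2}N_{\xi_1}-\delta_{\xi_1}N_{\xi_2}+N_{[\xi_1,\xi_2]}.
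$$
Central extensions are therefore classified by $H^2(\mathcal F,\gamma)$.

## 3. Cohomology of local functions

In this section the algebra is $\mathfrak{bms}_4^{\rm local}$. Let $C_{\rm rad}\subset C_S$ be the complexes of local functions without explicit coordinate dependence, over $\mathbb C$. We write $C$ for either of them.

The Poincaré subalgebra $\mathfrak p$ corresponds to the ten ghosts
$$
Y,\ \partial Y,\ \partial^2Y,\qquad \bar Y,\ \bar\partial\bar Y,\ \bar\partial^2\bar Y,\qquad T,\ \partial T,\ \bar\partial T,\ \partial\bar\partial T.\tag{3.1}
$$
It fixes flat space. Setting all fields and all other ghosts to zero thus defines a surjective chain map $\rho:C\to\Lambda\mathfrak p^*$.

For $\mathfrak s$ semisimple and $\mathfrak a$ abelian, $H(\mathfrak s\ltimes\mathfrak a)=H(\mathfrak s)\otimes(\Lambda\mathfrak a^*)^{\mathfrak s}$ [19]. Hence $H(\mathfrak p)$ has the basis $\{1,c,\bar c,c\bar c\}\times\{1,V\}$, with
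$$
c=Y\,\partial Y\,\partial^2Y,\qquad V=T\,\partial T\,\bar\partial T\,\partial\bar\partial T .
$$
The elements $c,\bar c$ are already cocycles in $C$. The volume form $V$ on the translations needs to be completed.

### 3.1 Completion of the volume form

Define
$$
v=Y\bar YT,\qquad a=\partial T-Y\bar\sigma,\qquad b=\partial\bar\partial T-Y\bar\partial\bar\sigma-\bar Y\partial\sigma,\qquad e=\tfrac12\partial^2Y-Y\dot{\bar\sigma},
$$
and $\chi=\partial Y-\bar\partial\bar Y$. It is shown in appendix A that
$$
\begin{aligned}
\gamma T&=-\tfrac12\psi T+Ya+\bar Y\bar a,\\
\gamma a&=\tfrac12\chi a+\bar Yb-eT,\\
\gamma b&=\tfrac12\psi b-\bar ea-e\bar a-Y\bar Y(\Psi_2-\bar\Psi_2)-YT\Psi_3-\bar YT\bar\Psi_3 .
\end{aligned}\tag{3.2}
$$
In $\gamma(Ta\bar ab)$ the terms with $\psi$ and $\chi$ cancel. All other terms but one contain an odd factor twice. This leaves
$$
\gamma(Ta\bar ab)=\lambda,\qquad \lambda=v\,\partial T\,\bar\partial T\,(\Psi_2-\bar\Psi_2).\tag{3.3}
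$$

Next, $\gamma v=-\frac32\psi v$, and $v$ annihilates $Y,\bar Y,T$. Let $X$ be a product of one Weyl coefficient $\Psi_i$ or $\bar\Psi_i$ with some of the ghosts $\partial Y,\bar\partial\bar Y,\partial T,\bar\partial T$, and suppose $X$ has weights $(\frac32,\frac32)$. Then $\gamma(vX)=-v\,\gamma'X$, where $\gamma'$ annihilates these ghosts and $\gamma'\Psi_i=(4-i)\bar\partial T\,\Psi_{i+1}$. In particular,
$$
\gamma(v\Psi_2)=-2v\,\bar\partial T\,\Psi_3,\qquad \gamma(v\,\partial T\,\Psi_1)=3v\,\partial T\,\bar\partial T\,\Psi_2 .\tag{3.4}
$$
Equations (3.3), (3.4) and their conjugates give the following.

**Proposition 3.1.** *The local functions*
$$
\kappa=v(\bar\partial T\,\Psi_3+\partial T\,\bar\Psi_3),\qquad \omega=Ta\bar ab-\tfrac13v(\partial T\,\Psi_1+\bar\partial T\,\bar\Psi_1)
$$
*are cocycles of ghost number four, of lengths two and four respectively. Moreover $\rho(\omega)=V$ and $\kappa=-\frac12\gamma[v(\Psi_2+\bar\Psi_2)]$.*

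### 3.2 Reduction to the Poincaré algebra

Let $p(t)=\sum_n t^n\dim H^n(C)$.

**Theorem 3.2.** *On the full solution space, $\rho$ induces an isomorphism $H(C_S)\cong H(\mathfrak p)$. A basis is $\{1,c,\bar c,c\bar c\}\times\{1,\omega\}$, so that*
$$
p_S(t)=(1+t^3)^2(1+t^4).
$$
*On the radiative data,*
$$
p_{\rm rad}(t)=1+2t^3+t^4+2t^5+4t^6+3t^7+t^{10},
$$
*and a basis up to ghost number four is $1,c,\bar c,\kappa$.*

*Proof.* There are four steps.

**Weights.** The anticommutators of $\gamma$ with $\partial/\partial(\partial Y)$ and $\partial/\partial(\bar\partial\bar Y)$ are the operators $h$ and $\bar h$. All cohomology therefore lies in weights $(0,0)$, and we restrict to that subcomplex.

The only generators of negative total weight are $Y,\bar Y,T$, each odd and of total weight $-1$. Those of total weight zero are $\partial Y,\bar\partial\bar Y,\partial T,\bar\partial T$, which are also odd. Hence no generator of total weight above three occurs, and the subcomplex is finite dimensional.

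**Linear part.** Filter by the polynomial degree in all generators. The part $\gamma_0$ of $\gamma$ that preserves this degree consists of the inhomogeneous terms in (2.3):
$$
\gamma_0\,\partial^m\bar\partial^n\sigma=-\partial^m\bar\partial^{n+2}T,\qquad \gamma_0\,\bar\partial^n\dot\sigma=-\tfrac12\bar\partial^{n+3}\bar Y,
$$
and the conjugates. It vanishes on all other generators. Its cohomology is freely generated by the kernel and the cokernel of this linear map from fields to ghosts.

The cokernel is spanned by (3.1). The kernel contains nothing of total weight one or two, because $\sigma,\partial\sigma,\bar\partial\sigma,\dot\sigma$ and their conjugates have independent images. In total weight three, the radiative kernel is spanned by
$$
\partial^2\sigma-\bar\partial^2\bar\sigma,\qquad \bar\partial\dot{\bar\sigma},\quad\partial\dot\sigma,\qquad \ddot{\bar\sigma},\quad\ddot\sigma .
$$
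Up to signs, these are the linear parts of $\Psi_2-\bar\Psi_2,\Psi_3,\bar\Psi_3,\Psi_4,\bar\Psi_4$. On $S$ one adds $\Psi_2+\bar\Psi_2$, $\Psi_1$, $\Psi_0$ and their conjugates.

**A small subcomplex.** By the previous step, a monomial of weights $(0,0)$ in $H(\gamma_0)$ that contains a field is the linear part of one of the products $vX$ of section 3.1. The coefficients $\Psi_0$ and $\Psi_4$ cannot occur, since they would require the square of $\partial T$ or $\bar\partial T$.

These products span a subcomplex $I=\Lambda(\partial Y,\bar\partial\bar Y)\otimes I_0$ of $\ker\rho$, on which $\gamma$ acts through $I_0$ only. A basis of $I_0$ is:

| ghost number | full solution space | radiative data |
|---|---|---|
| 3 | $v\Psi_2$ and c.c. | $v(\Psi_2-\bar\Psi_2)$ |
| 4 | $v\bar\partial T\Psi_3$, $v\partial T\Psi_1$ and c.c. | $v\bar\partial T\Psi_3$ and c.c. |
| 5 | $v\partial T\bar\partial T\Psi_2$ and c.c. | $\lambda$ |

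The lowest degree terms of the resulting basis of $I$ form a basis of $H(\ker\rho,\gamma_0)$. The filtration is finite, so the inclusion induces $H(I)\cong H(\ker\rho)$. We obtain the exact sequence
$$
\cdots\to H^n(I)\to H^n(C)\xrightarrow{\ \rho\ }H^n(\mathfrak p)\to H^{n+1}(I)\to\cdots\tag{3.5}
$$

**Cohomology of $I$.** On $S$, equations (3.4) and their conjugates pair off the eight basis elements of $I_0$. Thus $H(I)=0$, which proves the first statement.

On the radiative data,
$$
\gamma[v(\Psi_2-\bar\Psi_2)]=-2v(\bar\partial T\Psi_3-\partial T\bar\Psi_3),
$$
and the other basis elements are closed. So $H(I_0)$ has the basis $\kappa,\lambda$, and $H(I)$ has Poincaré polynomial $(t^4+t^5)(1+t)^2$.

The connecting map in (3.5) vanishes on $1,c,\bar c,c\bar c$, which lift to cocycles. It sends $V$ to $\lambda$, by (3.3). It vanishes on $cV,\bar cV,c\bar cV$, because $H^n(I)=0$ for $n>7$. Therefore
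$$
p_{\rm rad}=(1+t^3)^2(1+t^4)+(t^4+t^5)(1+t)^2-t^4-t^5,
$$
which is the stated polynomial, and $\kappa$ spans $H^4(C_{\rm rad})$. $\square$

## 4. Cohomology of surface integrals

Let $\Omega$ be the complex of local forms on the cut, with differential $\gamma+d$, graded by ghost number plus form degree. Write $d=d_0+d\zeta\,\partial+d\bar\zeta\,\bar\partial$, where $d_0$ acts on the explicit coordinates and $\partial,\bar\partial$ act on the fields and ghosts.

Since $\{\gamma,\partial/\partial Y\}=\partial$, the operator $\beta=d\zeta\,\partial/\partial Y+d\bar\zeta\,\partial/\partial\bar Y$ satisfies
$$
e^{\beta}(\gamma+d_0)e^{-\beta}=\gamma+d .
$$
Consequently
$$
H(\Omega)\cong H_{\rm dR}\otimes H(C),\tag{4.1}
$$
where $H_{\rm dR}$ is the cohomology of $d_0$. The isomorphism is the substitution $Y\to Y+d\zeta$, $\bar Y\to\bar Y+d\bar\zeta$.

Let $\tau\subset\Omega$ consist of the zero-forms, the one-forms and the $d$-exact two-forms. Then $\Omega/\tau=\mathcal F$, and there is an exact sequence
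$$
H^{g+2}(\tau)\to H^{g+2}(\Omega)\to H^g(\mathcal F)\to H^{g+3}(\tau)\to H^{g+3}(\Omega).\tag{4.2}
$$

### 4.1 Local bms₄

Here $H_{\rm dR}=\Lambda(\theta,\bar\theta)$ with $\theta=d\zeta/\zeta$. Some care is needed, because the algebraic Poincaré lemma fails for holomorphic ghosts.

**Theorem 4.1.** *For $\mathfrak{bms}_4^{\rm local}$, on either space of data, $H^g(\mathcal F)$ is the part of degree $g+2$ of*
$$
\big(\Lambda(\theta,\bar\theta)\otimes H(C)\big)\big/\langle 1,\ \theta,\ \bar\theta,\ c,\ \bar c,\ \theta c,\ \bar\theta\bar c\rangle ,
$$
*where the brackets denote the linear span. In particular $H^0=\mathbb C$, $H^1=0$ and $\dim H^2=3$.*

*Proof.* Fix the number of factors of each field and ghost. The corresponding monomials form a direct summand, defined by graded symmetry, of a polynomial ring. This ring has a variable $p_j$ for each factor other than $\bar Y$, and a variable $\bar p_j$ for each factor other than $Y$. The derivatives act as $\partial=\sum p_j$ and $\bar\partial=\sum\bar p_j$.

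If both kinds of variables are present, the ring is free over $\mathbb C[\partial,\bar\partial]$. The leading part of $d$ in the number of derivatives is then a Koszul differential, and $d$ has no cohomology below form degree two.

The exceptions are the constants and the monomials containing only $Y$ or only $\bar Y$. On non-constant monomials in $Y$ alone, $d\zeta\,\partial$ and the $\zeta$ part of $d_0$ together have cohomology only in form degree one. The $\bar\zeta$ direction contributes $1$ and $\bar\theta$, and only $1$ matters below form degree two.

Let $\Xi\subset\tau$ be spanned by the forms in $\zeta,d\zeta,\partial^kY$ alone and by their conjugates. We have shown that this inclusion is an isomorphism in $d$-cohomology. Hence $H(\tau)=H(\Xi)$.

The weight zero functions of the $\partial^kY$ are spanned by $1,\partial Y,Y\partial^2Y,c$, and $\gamma\,\partial Y=Y\partial^2Y$. The substitution used in (4.1) then shows that $H(\Xi)$ is spanned by the seven listed classes. They are independent in $H(\Omega)$ by Theorem 3.2, and (4.2) concludes the proof. $\square$

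All the exceptional monomials have length zero. The same proof therefore gives
$$
H^g(\mathcal F)\cong\big(H_{\rm dR}\otimes H(C)\big)^{g+2}\quad\text{in non-zero length},\tag{4.3}
$$
also when the Laurent coefficients are replaced by smooth functions on a disc.

### 4.2 Generalized and Weyl-BMS algebras

Let $\hat C$ be the complex of local functions for $\mathfrak{gbms}_4$ or $\mathfrak{bmsw}_4$ in a chart, without explicit coordinate dependence. For $\mathfrak{gbms}_4$, use an equal-area chart. Imposing $q=2d\zeta d\bar\zeta$ and $\gamma q=0$, with all their derivatives, defines a chain map $\pi:\hat C\to C$.

**Proposition 4.2.** *The map $\pi$ is an isomorphism in cohomology.*

*Proof.* Let $B$ be the set of allowed values of $q_{AB}$. Consider the triangular matrices with positive diagonal, of unit determinant in the case of $\mathfrak{gbms}_4$. They act on $\hat C$ by linear coordinate changes, and they act simply transitively on $B$. The infinitesimal action is $\{\gamma,\iota\}$, where $\iota$ is the contraction with the corresponding linear vector field.

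Refer all other generators to the triangular frame of $q$, and trade the triangular components of $\partial_AY^B$ for $\gamma q_{AB}$. This gives a tensor product of complexes
$$
\hat C=\Omega_{\rm dR}(B)\otimes\hat C' .
$$
Here $\hat C'$ consists of the invariant elements annihilated by every $\iota$. It is isomorphic to the quotient of $\hat C$ by the undifferentiated conditions $q=2d\zeta d\bar\zeta$ and $\gamma q=0$. Since $B$ is contractible, $H(\hat C)=H(\hat C')$.

The algebra $\hat C'$ is polynomial. Contraction with the dilatation $Y^A=x^A$, $W=1$ is a homotopy for the total weight. A $k$-th derivative of $q$ has total weight $k$, and $W$ has total weight zero. The part of total weight zero is thus again finite dimensional.

The linear differential $\gamma_0$ maps the derivatives of $q$ to those of $\partial_AY_B+\partial_BY_A-2W\delta_{AB}$. This map is injective, since the derivatives of $\bar\partial Y$, of $\partial\bar Y$ and, for $\mathfrak{bmsw}_4$, of $\psi-2W$ are independent. These trivial pairs are exactly the generators removed by $\pi$. So $\pi$ is an isomorphism on $H(\gamma_0)$, and by the finite filtration it is an isomorphism on $H(\gamma)$. $\square$

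**Theorem 4.3.** *For $\mathfrak{gbms}_4$ and $\mathfrak{bmsw}_4$ on the sphere, on the full solution space,*
$$
H^g(\mathcal F)\cong H^{g+2}(\mathfrak p)\oplus H^g(\mathfrak p),\qquad g\ge1 .
$$
*On either space of data, $H^1(\mathcal F)$ is two dimensional and of length zero, and $H^2(\mathcal F)$ is one dimensional.*

*Proof.* The ghosts are now unconstrained. In positive ghost number, the algebraic Poincaré lemma [12] states that a closed local zero-form vanishes and a closed local one-form is locally exact. The local primitives are unique, so they patch together on the sphere. The $d$-cohomology of $\tau$ thus lies in ghost number zero and form degree at most one. By (4.2), $H^g(\mathcal F)\cong H^{g+2}(\Omega)$.

Cover the sphere by two coordinate discs meeting in an annulus. By (4.1) and Proposition 4.2, the cohomology in degree $n$ is $H^n(C)$ on each disc and $H^n(C)\oplus H^{n-1}(C)$ on the annulus. In the chart of one disc, restriction from that disc is an isomorphism onto the first summand. The Mayer-Vietoris sequence reduces to
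$$
H^{n-1}(C)\to H^{n-2}(C)\to H^n(\Omega)\to H^n(C)\to H^{n-1}(C),
$$
and every map preserves length.

On $S$, the classes of length zero have degrees $0,3,6$ and those of length four have degrees $4,7,10$. The two outer maps therefore vanish for all $n$.

On the radiative data, $H^1(C)=H^2(C)=0$, while $H^3(C)$ has length zero and $H^4(C)$ has length two. Hence $H^n(\Omega)\cong H^n(C)$ for $n=3,4$. $\square$

## 5. Central extensions of the surface charge algebra

It remains to identify the generators of $H^2(\mathcal F)$. Define
$$
K_{\xi_1,\xi_2}=\frac1{8\pi G}\int\Big[\big(\tfrac14T_1\,\eth T_2\,\bar\eth R+\bar\sigma\,T_1\,\eth^2W_2-(1\leftrightarrow2)\big)+{\rm c.c.}\Big].\tag{5.1}
$$
For $W=\frac12\psi$ this is the extension of [1, 4] at $u=0$. Define also
$$
\boxed{\;J_{\xi_1,\xi_2}=\int\Big[(T_1\bar\eth T_2-T_2\bar\eth T_1)\Big(\Psi_1+3\sigma\eth\bar\sigma+\tfrac32\eth(\sigma\bar\sigma)\Big)+{\rm c.c.}\Big]\;}\tag{5.2}
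$$
and
$$
N_\xi=\frac1{8\pi G}\int T\,\mathcal M,\qquad \mathcal M=\Psi_2+\sigma\dot{\bar\sigma}+\eth^2\bar\sigma .\tag{5.3}
$$
The quantity $\mathcal M$ is Moreschi's supermomentum aspect [20]. It is real by (2.2). On any other cut, $T$ is replaced by $T+uW$ in these formulas.

**Theorem 5.1.** *The following cocycles form bases of $H^2(\mathcal F)$, where ${\rm Vir}=\int\bar\zeta^{-1}\partial Y\partial^2Y$.*

| algebra | radiative data | full solution space |
|---|---|---|
| $\mathfrak{bms}_4^{\rm local}$ | $K,\ {\rm Vir},\ \overline{\rm Vir}$ | $J,\ {\rm Vir},\ \overline{\rm Vir}$ |
| $\mathfrak{gbms}_4$, $\mathfrak{bmsw}_4$ | $K$ | $J$ |

*On the full solution space, $K=\gamma N$ for all three algebras.*

*Proof.* The dimensions are known from section 4, and the Virasoro cocycles correspond to $\bar\theta c$ and $\theta\bar c$. Three points remain.

**The identity $K=\gamma N$.** The definition of $\eth$ gives
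$$
\eth^2\bar\sigma=P^3\bar\partial^2(\bar\sigma/P)-P\bar\sigma\,\bar\partial^2P .
$$
Under the Weyl part of $\gamma$, namely $\gamma P=WP$ and $\gamma\bar\sigma=W\bar\sigma$, this varies by $3W\eth^2\bar\sigma-\bar\sigma\eth^2W$. With $L=T\partial_u+\mathcal L_Y+3W$, equations (2.2) and (2.3) then give
$$
\begin{aligned}
(\gamma-L)\Psi_2&=-2\eth T\,\eth\dot{\bar\sigma}-\tfrac12\eth T\,\bar\eth R,\\
(\gamma-L)(\sigma\dot{\bar\sigma})&=-\eth^2T\,\dot{\bar\sigma}-\sigma\bar\eth^2W,\\
(\gamma-L)\eth^2\bar\sigma&=2\eth T\,\eth\dot{\bar\sigma}+\eth^2T\,\dot{\bar\sigma}-\eth^2\bar\eth^2T-\bar\sigma\eth^2W .
\end{aligned}
$$
Adding these and using the reality of $\mathcal M$, we find
$$
(\gamma-L)\mathcal M=-\Big[\tfrac14\eth T\,\bar\eth R+\bar\sigma\eth^2W+\tfrac12\eth^2\bar\eth^2T+{\rm c.c.}\Big].
$$
In $\gamma\int T\mathcal M$, the Lie derivatives combine into a divergence. The Weyl weights $-2,-1,3$ of the area form, $T$ and $\mathcal M$ cancel, and the term with $\dot{\mathcal M}$ contains $T^2=0$. Finally, $\int T(\eth^2\bar\eth^2+\bar\eth^2\eth^2)T=0$, because the operator is symmetric and $T$ is odd. What is left is $8\pi G\,K$.

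**Non-triviality of $K$ on the radiative data.** In the frame $P=1$, the two-form part of the last identity of Proposition 3.1 reads
$$
\tfrac12\,\gamma\int T(\Psi_2+\bar\Psi_2)=-\int\big(T\bar\partial T\,\Psi_3+{\rm c.c.}\big).
$$
The difference $\mathcal M-\frac12(\Psi_2+\bar\Psi_2)$ is radiative. Under (4.3), the class of $8\pi G\,K$ is therefore that of $-\kappa$, which is non-zero by Theorem 3.2.

On the sphere, a trivialization could be restricted to a disc and projected by $\pi$. This would contradict (4.3) for smooth coefficients.

**The cocycle $J$.** The surface integral associated with $\omega$ is the integral of the coefficient of $Y\bar Y$ in $\omega$. This coefficient is
$$
\sigma\bar\sigma\,T\partial\bar\partial T-\Big[T\partial T\big(\sigma\bar\partial\bar\sigma+\tfrac13\Psi_1\big)+{\rm c.c.}\Big].
$$
Since $2T\partial\bar\partial T=\bar\partial(T\partial T)+\partial(T\bar\partial T)$, its integral is $-\frac13J$. Hence $J$ is a non-trivial cocycle of $\mathfrak{bms}_4^{\rm local}$.

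Now let $q$ be arbitrary, and express the integrand of (5.2) in terms of $PT$, $\sigma/P$ and $\Psi_1/P^3$. The terms in $\bar\partial P$ cancel between $\sigma\eth\bar\sigma$ and $\frac12\eth(\sigma\bar\sigma)$, and the powers of $P$ cancel against the area form. So $J$ is invariant under Weyl rescalings, as well as under diffeomorphisms of the cut.

It follows that $\gamma J$ contains only the term cubic in $T$. Whether this term integrates to zero is a local question, by a partition of unity. Locally, a diffeomorphism and a finite Weyl rescaling [15] bring $q$ to the frame $P=1$, where the term is a divergence by the preceding computation. Thus $J$ is a cocycle of $\mathfrak{bmsw}_4$ and, by restriction, of $\mathfrak{gbms}_4$. Its non-triviality on the sphere follows from the next proposition. $\square$

**Proposition 5.2.** *On the round sphere, the restriction of $J$ to ordinary translations is not a coboundary. In particular, $J$ is a non-trivial extension of the globally well-defined $\mathfrak{bms}_4$ algebra.*

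*Proof.* Suppose that $J=\gamma N'$ on translations. These commute, act without inhomogeneous terms, and map a field to expressions whose length in the fields is lower by one. The terms of $\gamma N'$ linear in $\Psi_1$ can therefore come only from terms $\int Z_T\Psi_0$ in $N'_T$.

The linearized law $-\delta_T\Psi_0=T\eth\Psi_1+4\eth T\,\Psi_1$ is Weyl covariant. In a stereographic chart we may thus use the frame $P=1$, where $1,\zeta,\bar\zeta$ are translations. Comparing coefficients of $\Psi_1$ gives
$$
3\bar\partial T_1\,Z_{T_2}-T_1\bar\partial Z_{T_2}-(1\leftrightarrow2)=T_1\partial T_2-T_2\partial T_1 .
$$
For the pairs $(1,\zeta)$, $(1,\bar\zeta)$ and $(\zeta,\bar\zeta)$ this becomes
$$
\zeta\bar\partial Z_1-\bar\partial Z_\zeta=1,\qquad (\bar\zeta\bar\partial-3)Z_1=\bar\partial Z_{\bar\zeta},\qquad (\bar\zeta\bar\partial-3)Z_\zeta=\zeta\bar\partial Z_{\bar\zeta}-\bar\zeta .
$$
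Put $U=\zeta Z_1-Z_\zeta$. The first equation is $\bar\partial U=1$, and the other two give $(\bar\zeta\bar\partial-3)U=\bar\zeta$. Together they force $U=0$, which contradicts $\bar\partial U=1$. $\square$

We add three remarks.

- **The price of removing $K$.** The supermomentum of [1] is $Q_T=-\frac1{8\pi G}\int T(2\mathcal M-\eth^2\bar\sigma-\bar\eth^2\sigma)$. In the centerless charges $Q+N$, the term $2\mathcal M$ becomes $\mathcal M$, so the Bondi four-momentum is halved. Since $H^1(\mathcal F)$ vanishes in length two, any other counterterm of the same dimension differs from $N$ by a term $\delta_\xi F$. Such a term vanishes on solutions invariant under $\xi$. On the sphere, no local counterterm of this dimension can therefore remove (5.1) and keep the energy of the Schwarzschild solution.

- **The meaning of $J$.** For two translations, $\mathcal Y=T_1\bar\eth T_2-T_2\bar\eth T_1$ is a conformal Killing vector. On a shear-free cut, $J$ is then $-8\pi G$ times the Lorentz charge of $\mathcal Y$. The same combination of $T_1,T_2$ appears in the bracket with a cosmological constant, see chapter 5 of [1].

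- **Dimension.** The cocycle $J$ has length four, whereas $G$ times a surface charge has length two. It cannot appear in the classical charge algebra of pure Einstein gravity with zero cosmological constant, since its coefficient would require a further scale.

## 6. Conclusion and perspective

The transformation laws of the leading NU coefficients determine the cohomology of the whole solution space, because the subleading coefficients have too large a weight to contribute. Adding the mass aspect to the radiative data makes the known extension trivial. Adding the angular momentum aspect removes the obstruction $\lambda$ to completing the volume form on translations, and this produces $J$. Apart from the Virasoro terms, there are no other local extensions.

The classification assumes polynomial local cochains, an expansion in powers of $1/r$ and a time independent boundary metric. For the globally well-defined algebra we have proved that $J$ is non-trivial, but not that it is unique. Natural next steps are to include logarithmic terms and the Yang-Mills fields of [1], and to find out whether $J$ is realized in a theory with an additional scale.

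## Appendix A. Derivation of (3.2)

The first equation of (3.2) follows from $Y^2=\bar Y^2=0$. Differentiating $\gamma T$ and using (2.3) gives
$$
\begin{aligned}
\gamma\,\partial T&=Y\partial^2T+\bar Y\partial\bar\partial T+\tfrac12\chi\,\partial T-\tfrac12\partial^2Y\,T,\\
\gamma(-Y\bar\sigma)&=-Y\partial^2T+Y\bar Y\bar\partial\bar\sigma-\tfrac12\chi Y\bar\sigma+YT\dot{\bar\sigma}.
\end{aligned}
$$
Their sum is the second equation. In the same way,
$$
\begin{aligned}
\gamma\,\partial\bar\partial T&=\tfrac12\psi\,\partial\bar\partial T+\big[Y\partial^2\bar\partial T-\tfrac12\bar\partial^2\bar Y\,\partial T+{\rm c.c.}\big],\\
\gamma(-Y\bar\partial\bar\sigma)&=-\tfrac12\psi Y\bar\partial\bar\sigma-Y\partial^2\bar\partial T+\tfrac12\bar\partial^2\bar Y\,Y\bar\sigma+Y\bar\partial T\,\dot{\bar\sigma}+Y\bar Y\bar\partial^2\bar\sigma-YT\Psi_3 .
\end{aligned}
$$
Substitute $\bar\partial T=\bar a+\bar Y\sigma$ in the term $Y\bar\partial T\,\dot{\bar\sigma}$. Then add the first line, the second line and the conjugate of the second. The terms proportional to $Y\bar Y$ that remain are
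$$
Y\bar Y\big(\bar\partial^2\bar\sigma-\partial^2\sigma+\sigma\dot{\bar\sigma}-\bar\sigma\dot\sigma\big)=-Y\bar Y(\Psi_2-\bar\Psi_2),
$$
by (2.2). This gives the third equation.

## References

[1] P.-H. Lambert, *Conformal symmetries of gravity from asymptotic methods: further developments*, arXiv:1409.4693.

[2] G. Barnich and P.-H. Lambert, *A note on the Newman-Unti group and the BMS charge algebra in terms of Newman-Penrose coefficients*, arXiv:1102.0589.

[3] E. T. Newman and T. W. J. Unti, *Behavior of asymptotically flat empty spaces*, J. Math. Phys. 3 (1962) 891.

[4] G. Barnich and C. Troessaert, *BMS charge algebra*, arXiv:1106.0213.

[5] G. Barnich and C. Troessaert, *Supertranslations call for superrotations*, arXiv:1102.4632.

[6] G. Barnich, *Centrally extended BMS4 Lie algebroid*, arXiv:1703.08704.

[7] L. Baulieu and T. Wetzstein, *BRST BMS4 symmetry and its cocycles from horizontality conditions*, arXiv:2304.12369.

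[8] L. Baulieu, L. Ciambelli and T. Wetzstein, *Extended-BMS anomalies and flat space holography*, arXiv:2504.10304.

[9] M. Campiglia and J. Peraza, *Generalized BMS charge algebra*, arXiv:2002.06691.

[10] A. Rignon-Bret and S. Speziale, *Center-less BMS charge algebra*, arXiv:2405.01526.

[11] F. Brandt, W. Troost and A. Van Proeyen, *The BRST-antibracket cohomology of 2d gravity conformally coupled to scalar matter*, arXiv:hep-th/9509035.

[12] G. Barnich, F. Brandt and M. Henneaux, *Local BRST cohomology in gauge theories*, Phys. Rept. 338 (2000) 439.

[13] Y. Herfray, *Asymptotic shear and the intrinsic conformal geometry of null-infinity*, arXiv:2001.01281.

[14] M. Grigoriev and M. Markov, *Asymptotic symmetries of gravity in the gauge PDE approach*, arXiv:2310.09637.

[15] G. Barnich and C. Troessaert, *Finite BMS transformations*, arXiv:1601.04090.

[16] M. Campiglia and A. Laddha, *Asymptotic symmetries and subleading soft graviton theorem*, arXiv:1408.2228.

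[17] G. Compère, A. Fiorucci and R. Ruzziconi, *Superboost transitions, refraction memory and super-Lorentz charge algebra*, arXiv:1810.00377.

[18] L. Freidel, R. Oliveri, D. Pranzetti and S. Speziale, *The Weyl BMS group and Einstein's equations*, arXiv:2104.05793.

[19] G. Hochschild and J.-P. Serre, *Cohomology of Lie algebras*, Ann. Math. 57 (1953) 591.

[20] O. M. Moreschi, *Supercentre of mass system at future null infinity*, Class. Quantum Grav. 5 (1988) 423.
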